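\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{Optimal Indexes for Path Minimum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{indexes} for \emph{path minimum queries}: a tree with $n$ weighted nodes is preprocessed into $r$ bits, so that the lightest node on any path can be found from these bits and a few probes to the weights. If the tree is a path, $2n+o(n)$ bits suffice and no probe is needed. For general trees, the best known index of $O(n)$ bits makes $O(\alpha(n))$ probes, where $\alpha$ is the inverse Ackermann function. We prove that this is optimal, whatever the index stores, and even if it is randomized and may err. For deterministic indexes we obtain the whole trade-off: the optimal query cost is $\Theta(n/r+\alpha(r,n))$, and once $r/n$ exceeds a constant it lies between $2\alpha(r,n)-8$ and $2\alpha(r,n)$. The same argument determines the number of comparisons for online minimum spanning tree verification up to an additive constant, where a factor of two was left open by Pettie.
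\end{abstract}

\section{Introduction}

Given a tree $T$ with $n$ nodes of distinct weights, a \emph{path minimum query} names two nodes and asks for the lightest node on the path between them. When $T$ is a path, this is the range minimum query (RMQ) problem. RMQs can be \emph{encoded} in $2n+o(n)$ bits and answered in constant time without the weights \cite{FH,DNRR}; see \cite{JS} for a survey of such encodings. On general trees, Cartesian trees still give constant time in $O(n\lg n)$ bits \cite{DLW}. No asymptotically smaller encoding exists, because the answers on a star can reveal the order of its leaves. To use less space one needs an \emph{index}, which may also read a few weights at query time.

Chan, He, Munro and Zhou \cite{CHMZ} gave, for any $r\ge n$, an index of $O(r)$ bits with $O(\alpha(r,n))$ query time and probes. To our knowledge it has been open whether $O(n)$ bits and $O(1)$ probes can be achieved together. The known lower bounds do not decide this. The bound of $\Omega(n/r)$ probes for arrays \cite{BDR} is trivial when $r\ge n$. The inverse-Ackermann bounds for semigroups \cite{Yao82,AS} restrict what is stored, and RMQ encodings already circumvent them on paths.

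The closest result is due to Pettie \cite{Pet}, and concerns online minimum spanning tree (MST) verification. Let $\lambda_j$ be the inverse of the $j$th row of Ackermann's function. Up to the numbering of the rows, he showed that $j$ comparisons per query require $\Omega(n\lg\lambda_j(n))$ comparisons of preprocessing, and that this is tight within a factor of two in $j$. An index, however, may be computed from arbitrarily many comparisons. It may also hold hashes or parities of the weights, so that probing one node reveals information about others.

Our first contribution is a lower bound for arbitrary indexes. Answering queries with $2j-1$ probes or comparisons requires
\[
 r\;\ge\; n\left(\frac{\lg\lambda_j(n)}{768\,j}-4\right)
\]
bits (Theorem~\ref{thm:lower}). Hence the index of Chan et al.\ is optimal. The bound also applies to preprocessing comparisons, and it tolerates $2j-1$ query comparisons where Pettie's tolerates $j$. We further show that randomization saves at most a constant factor over $\alpha(r,n)$ probes (Theorem~\ref{thm:random}).

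Our second contribution is a set of matching upper bounds. With $O(n\lg\lambda_j(n))$ bits, every query can be reduced to $2j$ candidates (Theorem~\ref{thm:upper}). So for fixed $j$, the space needed for $2j-1$ comparisons is $\Theta(n\lg\lambda_j(n))$ bits. We also give an index that makes $O(n/r+\alpha(n))$ probes when $r<n$ (Theorem~\ref{thm:small}), which completes the trade-off.

Our arguments have a parallel in the work of Davoodi, Navarro, Raman and Rao \cite{DNRR} on range top-2 queries. They observed that the candidates for a query lie on two monotone \emph{spines} that meet at a lowest common ancestor, so the only missing information is how the spines \emph{merge}. Storing the merges gives their upper bound, and counting them gives their lower bound. In an array, the merges take $O(n)$ bits in total. In a tree, many descendants can be merged independently into the same spine. We nest such merges $j$ deep and count them, and show that no small index can record enough of any one layer. We then find two paths that meet at their lowest common ancestor, and each of them contributes $j$ unresolved nodes.

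Several other ideas are borrowed. The recursive layering of weights along root paths follows the spirit of Pettie's hard instance. Lemma~\ref{lem:count} is a compression argument of the kind used for inverting permutations \cite{Yao90,GT}, and Section~\ref{sec:random} uses the digit-by-digit method for the greater-than problem \cite{MNSW}. Theorem~\ref{thm:upper} combines known techniques \cite{Kom,King,AS,Cha,Pet}; we prove it because the exact number of candidates matters here.

\subsection{Preliminaries}

The tree is fixed and known. An \emph{index} is any function $I$ from weight assignments to strings of $r$ bits. A query algorithm reads the index and computes for free. It pays one unit per \emph{operation}, which is either a \emph{probe} (reading one weight) or a \emph{comparison} of two weights. All bounds are for the worst case over trees, weights and queries. Algorithms are deterministic except in Section~\ref{sec:random}.

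A preprocessing algorithm that makes $r$ comparisons defines an index of $r$ bits, namely the list of outcomes. From this list the query algorithm can replay the preprocessing.

We write $\lg$ for $\log_2$, and $f^{(x)}$ for the $x$-fold iterate of $f$. Define
\[
 A_1(x)=2^x,\qquad A_{j+1}(x)=A_j^{(x)}(1),\qquad
 \lambda_j(n)=\min\{x\ge1: A_j(x)\ge n\}.
\]
Thus $\lambda_1(n)=\lceil\lg n\rceil$ and $\lambda_2(n)=\lg^*n$ for $n\ge2$. Throughout, we set
\[
 \rho=4+\lfloor r/n\rfloor,\qquad
 \alpha(r,n)=\min\{j\ge1: A_j(\rho)\ge n\},\qquad \alpha(n)=\alpha(n,n).
\]
The usual definitions of $\alpha$ differ from this one by an additive constant.

\begin{fact}\label{fact:ack}
(a) $A_j(x)\ge2^x$, and $A_j(x)$ is nondecreasing in both $j$ and $x$.
(b) $A_{j+1}(x)\ge A_j(x+1)$ for $x\ge3$.
(c) $A_{j+3}(x)\ge A_j(A_2(x+j))$ for $x\ge4$.
\end{fact}
\begin{proof}
We use the identity $A_{j+1}(x)=A_j(A_{j+1}(x-1))$. Part (a) follows by induction. Part (b) holds because $2^{x-1}\ge x+1$ for $x\ge3$. For (c), write $A_{j+3}(x)=A_{j+2}(A_{j+3}(x-1))$ and apply (b) $j+1$ times to the inner term.
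\end{proof}

\section{Indexes Based on Merging Spines}

It is convenient to move the weights to the edges. With $n-1$ comparisons we find the lighter endpoint of every edge. The \emph{key} of an edge is the weight of that endpoint, with ties broken by edge number. The lightest node on a nontrivial path is then the lighter endpoint of the edge of minimum key.

\subsection{The Bor\r{u}vka tree of King}

We use the following result, stated here with the order of the keys reversed.

\begin{lem}[\cite{King}]\label{lem:king}
Given a tree $T$ with $n$ nodes and distinct edge keys, $O(n)$ comparisons suffice to build a rooted tree $B$ with these properties. Its leaves are the nodes of $T$ and all have the same depth. Every internal node has at least two children, and every non-root node is labelled with an edge of $T$. The edge of minimum key between $u$ and $v$ in $T$ is the minimum label on the path between $u$ and $v$ in $B$, excluding their lowest common ancestor.
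\end{lem}

So $B$ has at most $n/2^a$ nodes of height $a$, and its height is at most $\lg n$. A query splits into two \emph{arms}, each going from a leaf of $B$ up to some height.

\subsection{Reducing a query to $2j$ candidates}

A \emph{span} is an interval $[a,b)$ of heights of non-root nodes. It is \emph{known} if, for each node of height $a$, the comparisons made so far determine a node of minimum label among that node and its ancestors of height less than $b$. Spans of length one are always known. The next lemma is the binary search of Koml\'os \cite{Kom}, which merges one element into a spine.

\begin{lem}\label{lem:merge}
Let $a_0<\dots<a_k$, and suppose every span $[a_i,a_{i+1})$ is known. Then all spans $[a_i,a_{i'})$ can be made known with $2(n/2^{a_0})\lceil\lg k\rceil$ comparisons.
\end{lem}
\begin{proof}
We treat the heights $a_i$ from the top down. Let $u$ have height $a_i$, and let $p$ be its ancestor of height $a_{i+1}$. The minima of $p$ for the spans $[a_{i+1},a_{i'})$ form a non-increasing list of at most $k-1$ keys. We locate in this list the minimum of $u$ for $[a_i,a_{i+1})$, using $\lceil\lg k\rceil$ comparisons. This determines the minima of $u$ for all spans $[a_i,a_{i'})$. At most $2n/2^{a_0}$ nodes are treated.
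\end{proof}

Say that $[a,b)$ is \emph{$j$-covered} if every $[a,b')$ with $a<b'\le b$ is a disjoint union of at most $j$ known spans.

\begin{lem}\label{lem:cover}
Let $x\ge1$ and $b-a\le A_j(x)$. Then $[a,b)$ can be $j$-covered with $20x\cdot n/2^a$ comparisons. If $j\ge2$, then $20\lceil\lg(x+1)\rceil\cdot n/2^a$ comparisons suffice.
\end{lem}
\begin{proof}
For $j=1$, apply Lemma~\ref{lem:merge} to spans of length one. For $j\ge2$, the second bound implies the first. It thus suffices to derive the second bound for $j+1$ from the first bound for $j$.

Let $o_0=0$, $o_1=4$ and $o_{i+1}=A_j(o_i)$ for $i\ge1$, so that $o_i=A_{j+1}(i+1)$ for $i\ge1$. The heights $a_i=\min(b,a+o_i)$ cut $[a,b)$ into at most $x$ nonempty pieces. We take four steps, and count comparisons in units of $n/2^a$.
\begin{enumerate}
\item We 1-cover the first piece by Lemma~\ref{lem:merge}, at cost at most $4$.
\item We $j$-cover the other pieces by induction. The piece starting at $a_i$ has length at most $A_j(o_i)$, so the cost is at most $20\sum_{i\ge1}o_i/2^{o_i}<10$.
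\item We make each whole piece known, going down from its top with one comparison per node. The cost is at most $2$.
\item We make all spans $[a,a_i)$ known by Lemma~\ref{lem:merge}, at cost at most $2\lceil\lg x\rceil$.
\end{enumerate}
The total is at most $20\lceil\lg(x+1)\rceil$. If $a_i<b'\le a_{i+1}$, then $[a,b')$ consists of $[a,a_i)$ and at most $j$ further known spans.
\end{proof}

We now $j$-cover the span of all non-root heights of $B$. For $j=1$ we use Lemma~\ref{lem:merge} with $k\le\lambda_1(n)$. For $j\ge2$ we use Lemma~\ref{lem:cover} with $x=\lambda_j(n)$. Each arm of a query then yields at most $j$ candidates, which gives the following.

\begin{theorem}\label{thm:upper}
For every $j\ge1$ there is an index of $O(n\lg(1+\lambda_j(n)))$ bits, built with as many comparisons, that reduces every query to at most $2j$ candidate nodes. A query thus takes $2j-1$ comparisons or $2j$ probes. The hidden constant does not depend on $j$.
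\end{theorem}

\subsection{Sublinear space by tree decomposition}

To go below $n$ bits, we cut $T$ into pieces of size $g$ and index the tree of pieces. Scanning a whole piece for every candidate would cost $\Theta(g\,\alpha(n))$ probes. We avoid this by locating the higher candidates more precisely.

\begin{theorem}\label{thm:small}
For every $r\ge1$ there is an index of at most $r$ bits that answers queries with $O(n/r+\alpha(n))$ probes.
\end{theorem}
\begin{proof}
Let $g=\lceil Cn/r\rceil$ for a large constant $C$. If $g>n$, we probe the whole path. Otherwise we root $T$ and process it bottom-up, marking a node if it forms, with the unmarked descendants still connected to it, a component of at least $g$ nodes. We also mark the root and all lowest common ancestors of marked nodes. This gives $n'=O(n/g)$ marked nodes, and every unmarked component has fewer than $g$ nodes.

Join each marked node to its nearest marked proper ancestor, to form a tree $T'$. An edge of $T'$ stands for a path of at most $g+1$ nodes of $T$. Its key is the least weight on that path, with ties broken by edge number. We store the outcomes of the preprocessing above for these keys, with $j=\alpha(n)$. Since $\lambda_j(n')\le5$, this takes $O(n')$ bits.

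For each node of height $i$ in the Bor\r{u}vka tree of $T'$, we cut the path of its label into $2^i$ nearly equal parts. We store, in $i$ bits, which part contains the lightest node. This adds at most $\sum_i i\,n'/2^i=2n'$ bits. The index therefore has at most $r$ bits if $C$ is large enough.

A query path consists of a possibly empty path of $T'$ and at most two unmarked end portions. We probe the end portions completely. Each arm of the path in $T'$ gives at most $j$ candidates, and these have distinct heights. Probing their stored parts costs at most $j+\sum_i(g+1)/2^i=O(j+g)$ per arm.
\end{proof}

\section{Lower Bound for Arbitrary Indexes}

We now show that the $2j$ candidates of Theorem~\ref{thm:upper} are necessary. We define a family of inputs by nested merges, and prove that in some input almost no merge position can be certified from the index and a few other weights. We then exhibit a query that depends on $2j$ such positions.

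\begin{theorem}\label{thm:lower}
Suppose that every tree with $n$ nodes has an index of $r$ bits with which queries take at most $2j-1$ operations. Then $n<A_j(2^{768j\rho})$. In particular,
\[
 r\;\ge\;n\left(\frac{\lg\lambda_j(n)}{768\,j}-4\right).
\]
\end{theorem}

\subsection{Modeling nested merges}\label{sec:model}

Fix integers $j\ge1$ and $\kappa\ge9$, and put $Q_\ell=2^{\kappa 2^{5\ell^2}}$. We build a rooted tree $T_0$ whose levels are numbered $0,\dots,h-1$ from the leaves up. The levels are grouped into \emph{blocks}.
\begin{itemize}
\item A block of order $0$ is a single level, whose nodes are called \emph{hubs}.
\item A block of order $a\ge1$ that starts at level $\ell$ consists of level $\ell$, whose nodes are called \emph{data nodes}, followed by $Q_\ell$ consecutive blocks of order $a-1$. These are its \emph{sub-blocks}, numbered $1,\dots,Q_\ell$ from the bottom.
\end{itemize}
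The levels of $T_0$ form one block of order $j$ that starts at level $0$. Every node on a level $\ell\ge1$ has $2^{\ell+2}$ children. A node on level $\ell$ therefore has $w_\ell=2^{\ell(\ell+5)/2}$ leaves below it, and
\begin{equation}\label{eq:w}
 4^\ell w_\ell\le2^{5\ell^2}.
\end{equation}
The following estimate is proved in the Appendix.

\begin{lem}\label{lem:size}
$T_0$ has at most $A_j(2^{3\kappa})$ nodes.
\end{lem}

If $A_j(2^{3\kappa})\le n$, we take $\lfloor n/|T_0|\rfloor$ copies of $T_0$ and complete them to a tree $T$ with $n$ nodes. Any added nodes get fixed weights. From now on, levels, leaves and ancestors refer to the copies. There are $n_0\ge n/4$ leaves, and level $\ell$ has $n_0/w_\ell$ nodes.

\paragraph{The weights.}
We give each block a list of values. For a block of order $0$, the list has one value, which is the weight of its hubs. For any other block, the list is
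\[
 y_1,\ L_1,\ y_2,\ L_2,\ \dots,\ y_{Q_\ell},\ L_{Q_\ell},
\]
where $L_i$ is the list of its $i$th sub-block and the $y_i$ are new values. The values are consecutive integers in \emph{decreasing} order along the list of the outermost block.

An \emph{input} $W$ gives each data node on level $\ell$ a \emph{setting} $\sigma\in\{1,\dots,Q_\ell\}$, and the node then has the weight $y_\sigma$ of its block. To make all weights distinct, we multiply each by $n$ and add the number of its node, from $0$ to $n-1$. The list has at most $2h$ values, so weights have $O(\lg n)$ bits.

The hubs above any leaf get lighter as one goes up, so they form a monotone spine. The setting of a data node says where it merges into that spine.

\paragraph{The queries.}
A \emph{descent} starts at the outermost block and chooses a sub-block $j$ times, ending at a block of order $0$. The first levels of the $j$ blocks in which it makes a choice are \emph{critical}. For a leaf $v$, the ancestors of $v$ on these levels are its \emph{critical nodes}; the lowest is $v$ itself. The ancestor of $v$ in the final block is its \emph{hub}.

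\begin{lem}\label{lem:descent}
Fix a descent and a leaf $v$ with hub $z$. In every input, the non-critical nodes below $z$ on the path from $v$ to $z$ are heavier than $z$. A critical node is heavier than $z$ if and only if its setting is at most the number of the sub-block chosen in its block.
\end{lem}
\begin{proof}
In each block where a choice is made, $z$ lies in the chosen sub-block. A non-critical level below $z$ lies in an earlier sub-block of one of these blocks, so all its possible values precede the value of $z$. Also, $y_\sigma$ precedes $L_i$ if $\sigma\le i$, and follows it otherwise.
\end{proof}

\subsection{Counting the merges that an index can certify}

To prove Theorem~\ref{thm:lower}, let $\kappa=256j\rho$ and suppose that $A_j(2^{3\kappa})\le n$. Let $I$ be an index of $r$ bits for the tree $T$ above.

Call a data node $u$ \emph{stuck} in the input $W$ if it has a \emph{witness}. This is a set $S$ of at most $4j-2$ nodes other than $u$ such that no input $W'$ satisfies all of the following: $I(W')=I(W)$; the inputs $W'$ and $W$ agree on $S$; and $u$ has a larger setting in $W'$ than in $W$. The nodes of $S$ may lie anywhere in $T$.

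\begin{lem}\label{lem:count}
There is an input in which, on every level $\ell$ of data nodes, the fraction of stuck nodes is less than $2^{-\ell-3}$.
\end{lem}
\begin{proof}
Fix such a level, with $m=n_0/w_\ell$ nodes in a fixed order. Let $\varepsilon=2^{-\ell-3}$, $Q=Q_\ell$ and $k=\lceil\varepsilon m/(4j)\rceil$. We count the inputs $W$ in which this level has at least $\varepsilon m$ stuck nodes.

Fix a witness for each stuck node. Scan the level in order, and select each stuck node that is not in the witness of a node selected before, until $k$ nodes are selected. A selection uses up fewer than $4j$ stuck nodes, and $4j(k-1)<\varepsilon m$, so we do reach $k$. Let $U$ be the selected set. The witness of a node of $U$ contains no later node of $U$.

We claim that $W$ is determined by $I(W)$, the set $U$, and the settings outside $U$. We recover the settings in $U$ in order. For the next node $u$, consider all inputs that have index $I(W)$ and agree with the settings known so far. They include $W$, and they all agree with $W$ on the witness of $u$. Hence the largest setting of $u$ among them is its setting in $W$.

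The fraction of inputs being counted is therefore at most
\[
 2^r\binom{m}{k}Q^{-k}\;\le\;2^r\left(\frac{4ej}{\varepsilon Q}\right)^k\;\le\;2^rQ^{-k/2},
\]
where the last step uses $\frac12\lg Q\ge128j\,2^{5\ell^2}\ge\lg(4ej/\varepsilon)$. By (\ref{eq:w}) and $n_0\ge n/4$,
\[
 \frac k2\lg Q\;\ge\;\frac{\varepsilon m}{8j}\,\kappa\,2^{5\ell^2}
 \;=\;4\rho\,m\,2^{5\ell^2-\ell}\;\ge\;4\rho\,n_0\;\ge\;r+n_0 .
\]
So the fraction is at most $2^{-n_0}$. There are $h\le n_0<2^{n_0}$ levels, and the lemma follows by the union bound.
\end{proof}

Fix the input $W$ of Lemma~\ref{lem:count}. We associate one descent with each leaf $v$: in each block it reaches, it chooses the sub-block whose number is the setting of the critical node of $v$ in that block. Let $z(v)$ be the resulting hub. By Lemma~\ref{lem:descent}, $z(v)$ is the lightest node on the path from $v$ to $z(v)$. Moreover, in any input where a critical node of $v$ has a larger setting than in $W$, that node is lighter than $z(v)$.

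Call a leaf \emph{free} if neither it nor any of its ancestors is stuck.

\begin{lem}\label{lem:pair}
There are free leaves $v_1$ and $v_2$ with the same hub $z=z(v_1)=z(v_2)$ that descend from different children of $z$.
\end{lem}
\begin{proof}
All nodes on a level have equally many leaves below them. The fraction of leaves that are not free is thus at most $\sum_{\ell\ge0}2^{-\ell-3}=1/4$.

Suppose that, for every hub $z$, the free leaves $v$ with $z(v)=z$ all descend from one child of $z$. Then the free leaves whose hub is on level $\ell$ make up at most a fraction $2^{-\ell-2}$ of all leaves. Summing over $\ell\ge1$, at most $1/4$ of the leaves are free, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the query $(v_1,v_2)$ on $W$. Its answer is $z$. The path contains $2j$ distinct critical nodes, and none of them is stuck.

Charge each probe to the node probed, and each comparison to the heavier of its two nodes. There are at most $2j-1$ operations, so some critical node $u$ is not charged. Let $S$ be the set of all nodes other than $u$ that take part in an operation. Then $|S|\le4j-2$. As $u$ is not stuck, some input $W'$ has the same index as $W$, agrees with $W$ on $S$, and gives $u$ a larger setting.

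The algorithm runs identically on $W'$. Indeed, $u$ was never probed, it was the lighter node in all its comparisons, and it has only become lighter. So the algorithm again returns $z$. But $u$ is lighter than $z$ in $W'$, so this answer is wrong.

We conclude that $n<A_j(2^{3\kappa})=A_j(2^{768j\rho})$. Hence $\lg\lambda_j(n)\le768j(4+r/n)$.
\end{proof}

\subsection{The optimal trade-off}

Theorems~\ref{thm:upper} and~\ref{thm:lower} immediately give the following.

\begin{cor}
For every fixed $j\ge1$, answering path minimum queries with $2j-1$ comparisons takes $\Theta(n\lg\lambda_j(n))$ bits of index. It also takes $\Theta(n\lg\lambda_j(n))$ comparisons of preprocessing.
\end{cor}

\begin{cor}\label{cor:tradeoff}
Let $t(r,n)$ be the least number of probes per query achievable with $r\ge1$ bits on all trees with $n$ nodes. Then
\[
 1+t(r,n)=\Theta\bigl(n/r+\alpha(r,n)\bigr).
\]
There is a constant $c_0$ such that $2\alpha(r,n)-8\le t(r,n)\le2\alpha(r,n)$ for all $r\ge c_0n$.
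\end{cor}
\begin{proof}
Let $t=t(r,n)$ and $j=\lfloor t/2\rfloor+1$, so that $t\le2j-1$. Since $\rho+j\ge5$ and $A_2(4)=65536$, we have $A_2(\rho+j-1)\ge192(\rho+j)^2\ge768j\rho$. Theorem~\ref{thm:lower} and Fact~\ref{fact:ack}(c) then give
\[
 n<A_j(A_2(\rho+j))\le A_{j+3}(\rho).
\]
Hence $\alpha(r,n)\le t/2+4$, for every $r$. Brodal, Davoodi and Rao \cite{BDR} proved that an RMQ index of $n/c$ bits needs $\Omega(c)$ probes, for $1\le c\le n$. Applied to a path, this gives $1+t=\Omega(n/r)$.

For the upper bounds, Theorem~\ref{thm:upper} with $j=\alpha(r,n)$ uses $O(n\lg(1+\rho))$ bits. This is at most $r$ when $r\ge c_0n$, for a large enough constant $c_0$. For smaller $r$ we use Theorem~\ref{thm:small}, noting that $\alpha(n)\le\alpha(r,n)+O(1)$ by Fact~\ref{fact:ack}(b).
\end{proof}

In \emph{online MST verification} the weights are on the edges of $T$. A query gives a new weighted edge $v_1v_2$, and asks whether it is heavier than every edge on the path from $v_1$ to $v_2$.

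\begin{cor}
For fixed $j$, online MST verification can be done with $2j$ comparisons per query after $O(n\lg\lambda_j(n))$ comparisons of preprocessing, while $2j-1$ per query require $\Omega(n\lg\lambda_j(n))$. With $r\ge c_0n$ comparisons of preprocessing, the optimal number per query lies between $2\alpha(r,n)-8$ and $2\alpha(r,n)$.
\end{cor}
\begin{proof}
Reverse the order of the weights. For the upper bounds, compare the new edge with the $2j$ candidates of Theorem~\ref{thm:upper}.

For the lower bounds, move the weight of each non-root node of a copy of $T_0$ to the edge to its parent, and give all other edges fixed weights. Give the new edge $v_1v_2$ a fixed weight just below that of $z$. In the proof of Theorem~\ref{thm:lower}, this edge is lighter than the whole path in $W$ but not in $W'$, and the two runs are again identical. The calculation in Corollary~\ref{cor:tradeoff} is unchanged.
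\end{proof}

\section{Randomized Indexes}\label{sec:random}

The hard query above always has a hub as its answer, so an algorithm that may err could simply guess it. To handle such algorithms, we let each critical node beat the hub with small probability, depending on one random digit of its setting.

\begin{theorem}\label{thm:random}
Let the index and the query algorithm share random coins. Suppose that, for every tree with $n$ nodes, the index has $r$ bits, and that each query on each input takes at most $t$ operations and is answered correctly with probability at least $2/3$. Then $t+1=\Omega(\alpha(r,n))$.
\end{theorem}
\begin{proof}
Replace each comparison by two probes, and make the algorithm probe the node it returns. It then makes at most $t'=2t+1$ probes. Let $j$ be the least power of two with $j\ge10t'$, and let $\kappa=2^{14}j^2\rho\lg j$. We show that $n<A_j(2^{3\kappa})$. Since $j\ge16$, we have $2^{3\kappa}\le A_2(\rho+j)$, and Fact~\ref{fact:ack}(c) then gives $\alpha(r,n)\le j+3=O(t+1)$.

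Suppose instead that $A_j(2^{3\kappa})\le n$, and take the tree of Section~\ref{sec:model}. Now $Q_\ell=j^{D_\ell}$, where $D_\ell=2^{14}j^2\rho\,2^{5\ell^2}$. The \emph{digits} of a setting $\sigma$ are the $D_\ell$ digits of $\sigma-1$ in base $j$, most significant first.

\medskip\noindent\emph{The distribution.}
Choose, uniformly and independently, an input, a leaf $v$, and a position $i_\ell\in\{1,\dots,D_\ell\}$ for each level $\ell$ of data nodes. We define a descent as follows. In a block that starts at level $\ell$, let $u$ be the critical node of $v$. Consider the settings that share their first $i_\ell-1$ digits with that of $u$ and whose $i_\ell$th digit is at most $j-2$. We choose the sub-block numbered by the largest of them. The query is the path from $v$ to its hub.

Call $u$ \emph{active} if the $i_\ell$th digit of its setting is $j-1$. By Lemma~\ref{lem:descent}, the nodes of the path that are lighter than the hub are exactly the active critical nodes. Each critical node is active with probability $1/j$, independently of the lower ones. So with probability at least $1-1/e$, the answer is an active critical node.

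Fix the coins so that the error over this distribution is at most $1/3$. The algorithm then probes an active critical node with probability at least $2/3-1/e>0.29$. We now prove a smaller upper bound on this probability.

\medskip\noindent\emph{One level.}
Fix a level $\ell$ of $m$ data nodes, and let $u$ be the ancestor of $v$ on it. Let $H$ be a uniformly random set of $k=\lceil m/j^2\rceil$ nodes of this level that contains $u$. Every other node of the level is in $H$ with probability at most $1/j^2$. Let $Y$ be the $i_\ell$th digit of $u$. Let $Z$ consist of the index, $v$, all the positions, $H$, all settings outside $H$, and the first $i_\ell-1$ digits of $u$.

Condition on $H$, on the settings outside $H$, and on the positions of the other levels. Then $(u,i_\ell)$ is uniform among $kD_\ell$ pairs, and is independent of the digits in $H$, which are themselves independent and uniform. Given $u$, the leaf $v$ carries no further information about these digits.

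By the chain rule, summing over $i$ the information that the index has about the $i$th digit of a node, given its earlier digits, yields the information that it has about that node's setting. The settings are independent, so these quantities sum to at most $r$ over $H$. Using $r\le4\rho\,m\,w_\ell$ and (\ref{eq:w}), the mutual information between $Y$ and $Z$ is at most
\[
 \frac{r}{kD_\ell}\;\le\;\frac{4\rho\,w_\ell\,j^2}{D_\ell}\;\le\;2^{-12}4^{-\ell}.
\]
By Pinsker's inequality, every event $F$ determined by $Z$ therefore satisfies
\begin{equation}\label{eq:pinsker}
 \Pr[F\text{ and }Y=j-1]\;\le\;\Pr[F]/j+2^{-6-\ell}.
\end{equation}

Let $F_\ell$ be the event that level $\ell$ is critical and the algorithm probes $u$ before any other node of $H$. The variable $Z$ determines the descent, the query, and the run up to its first probe into $H$. It therefore determines $F_\ell$. The run is not affected by the choice of $H$, so given any run, a node of $H\setminus\{u\}$ is probed with probability at most $t'/j^2$.

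\medskip\noindent\emph{All levels.}
By (\ref{eq:pinsker}), the probability of probing an active critical node is at most
\[
 \sum_\ell\left(\frac{\Pr[F_\ell]}{j}+2^{-6-\ell}+\frac{t'}{j^2}\Pr[\ell\text{ is critical}]\right)
 \;\le\;\frac{t'}{j}+\frac1{32}+\frac{t'}{j}\;<\;0.24 .
\]
Here we used that at most $t'$ nodes are probed and that exactly $j$ levels are critical. This contradicts the lower bound of $0.29$.
\end{proof}

\section{Conclusions}

We determined the number of probes needed by an index for path minimum queries, up to a constant factor for every index size, and up to an additive constant from $c_0n$ bits on. In particular, the linear-space, constant-time behaviour of range minima does not extend to trees. The proof also removes the factor of two from the known bounds for online MST verification.

Our upper bounds count only probes and comparisons. For $r\ge n$, the index of Chan et al.\ attains the asymptotically optimal bound in running time as well. We have not given such an implementation for $r<n$.

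Two questions remain open. For an even number $2j$ of comparisons, our results only place the optimal space between $\Omega(n\lg\lambda_{j+1}(n))$ and $O(n\lg\lambda_j(n))$ bits. Also, our lower bounds assume that the weights are stored as given, and we do not know whether they extend to representations that re-encode the weights.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{BDR}
G.~S. Brodal, P.~Davoodi, and S.~S. Rao.
On space efficient two dimensional range minimum data structures.
\emph{Algorithmica}, 63(4):815--830, 2012.

\bibitem{CHMZ}
T.~M. Chan, M.~He, J.~I. Munro, and G.~Zhou.
Succinct indices for path minimum, with applications.
\emph{Algorithmica}, 78(2):453--491, 2017.

\bibitem{Cha}
B.~Chazelle.
Computing on a free tree via complexity-preserving mappings.
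\emph{Algorithmica}, 2:337--361, 1987.

\bibitem{DNRR}
P.~Davoodi, G.~Navarro, R.~Raman, and S.~S. Rao.
Encoding range minimum queries.
arXiv:1311.4394, 2013.

\bibitem{DLW}
E.~D. Demaine, G.~M. Landau, and O.~Weimann.
On Cartesian trees and range minimum queries.
\emph{Algorithmica}, 68(3):610--625, 2014.

\bibitem{FH}
J.~Fischer and V.~Heun.
Space-efficient preprocessing schemes for range minimum queries on static arrays.
\emph{SIAM Journal on Computing}, 40(2):465--492, 2011.

\bibitem{GT}
R.~Gennaro and L.~Trevisan.
Lower bounds on the efficiency of generic cryptographic constructions.
In \emph{Proc. 41st FOCS}, pages 305--313, 2000.

\bibitem{JS}
S.~Jo and S.~R. Satti.
Encoding data structures for range queries on arrays.
\emph{OASIcs}, volume 132, article 12, 2025.

\bibitem{King}
V.~King.
A simpler minimum spanning tree verification algorithm.
\emph{Algorithmica}, 18(2):263--270, 1997.

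\bibitem{Kom}
J.~Koml\'os.
Linear verification for spanning trees.
\emph{Combinatorica}, 5(1):57--65, 1985.

\bibitem{MNSW}
P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
On data structures and asymmetric communication complexity.
\emph{Journal of Computer and System Sciences}, 57(1):37--49, 1998.

\bibitem{Pet}
S.~Pettie.
An inverse-Ackermann style lower bound for the online minimum spanning tree verification problem.
In \emph{Proc. 43rd FOCS}, pages 155--163, 2002.
Journal version in \emph{Combinatorica}, 26(2):207--230, 2006.

\bibitem{Yao82}
A.~C. Yao.
Space-time tradeoff for answering range queries.
In \emph{Proc. 14th STOC}, pages 128--136, 1982.

\bibitem{Yao90}
A.~C. Yao.
Coherent functions and program checkers.
In \emph{Proc. 22nd STOC}, pages 84--94, 1990.

\end{thebibliography}

\appendix

\section{Bounding the Size of the Hard Tree}

We prove Lemma~\ref{lem:size}. Let $E_a(\ell)$ be the first level above a block of order $a$ that starts at level $\ell$. Then
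\[
 E_0(\ell)=\ell+1,\qquad E_{a+1}(\ell)=E_a^{(Q_\ell)}(\ell+1),\qquad h=E_j(0).
\]
Put $y=\kappa+\ell\ge9$ and $P=2^{2^{5y^2}}$. We have $P\ge\max(Q_\ell,\,y+1,\,5)$ and $5y^2+1\le2^y$. Therefore
\begin{equation}\label{eq:three}
 4Q_\ell+y+1\;\le\;P^2\;\le\;A_1^{(3)}(y).
\end{equation}
We claim that, for all $a\ge1$ and $\ell\ge0$,
\begin{equation}\label{eq:height}
 \kappa+E_a(\ell)\;\le\;A_a(4Q_\ell+y+1)\;\le\;A_a^{(4)}(y).
\end{equation}
The second inequality follows from (\ref{eq:three}). The first holds for $a=1$, because $\kappa+E_1(\ell)=y+1+Q_\ell$. For $a+1$, we apply (\ref{eq:height}) to each of the $Q_\ell$ sub-blocks in turn and obtain
\[
 \kappa+E_{a+1}(\ell)\le A_a^{(4Q_\ell)}(y+1)\le A_a^{(4Q_\ell+y+1)}(1)=A_{a+1}(4Q_\ell+y+1).
\]

The tree $T_0$ has at most $2w_{h-1}\le2^{h^2}$ nodes, and $Q_0=2^\kappa$. If $j=1$, then $h=2^\kappa+1$, and so $2^{h^2}\le A_1(2^{3\kappa})$. If $j\ge2$, then (\ref{eq:height}) gives $h\le A_j(5\cdot2^\kappa)$. Since $h\ge4$,
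\[
 2^{h^2}\le2^{2^h}\le A_{j-1}^{(2)}(h)\le A_j(5\cdot2^\kappa+2)\le A_j(2^{3\kappa}).
\]
This completes the proof. \qed

\end{document}
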